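\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maps onto projective space]
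{Holomorphic rigidity properties of spaces of maps onto projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The meromorphic functions of a given degree on the Riemann sphere or on an elliptic curve form an Oka manifold. We show that the opposite happens in higher dimensions. Let $X$ be a projective manifold of dimension $n\geq2$ with a nonzero holomorphic $n$-form. Then every sufficiently positive component of the space of holomorphic maps $X\to\PP^n$ is of logarithmic general type, modulo automorphisms of the source and target. In particular it is nowhere dominable and is not Oka. This covers abelian varieties, projective K3 surfaces and Calabi--Yau manifolds. We prove analogous results for complements of Chow hypersurfaces of singular varieties, and for endomorphisms of $\PP^n$ with prescribed values on an anticanonical hypersurface. The proofs use a logarithmic $(n+1)$-form on the mapping space which has no infinitesimal symmetries.
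\end{abstract}

\maketitle
{\scriptsize\tableofcontents}

\section{Introduction and statement of results}

The holomorphic maps from a compact complex manifold $X$ to a complex manifold $Y$ form a complex space $\cO(X,Y)$ \cite{Douady}. Hanysz \cite[Section~2.2]{Hanysz} asked whether this space inherits the Oka property from $Y$, or at least some weaker form of flexibility. He studied the case $X=Y=\PP^1$ through the action of $\Aut(X)\times\Aut(Y)$, and showed that the component of degree~3 is strongly dominable.

That case has now been settled. Xie \cite{Xie} proved the Oka property in degree~3. An, Du, Guo, Wang and Xie \cite{Ubiq} proved it for every component of $\cO(X,\PP^k)$ when $X$ is $\PP^1$ or an elliptic curve. They also obtained it for other sources when the target has large dimension. Counterexamples of low degree are easy to find: the lines on a smooth cubic threefold, for instance, form a surface of general type. This leaves the maps of large degree from a higher-dimensional source to a homogeneous target.

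Let $\dim X=n$, fix an ample line bundle $L$, and consider the maps $f\colon X\to\PP^k$ with $f^*\cO(1)\cong L$. If $k<n$ there are none. If $k>n$ and $L$ is generated by its sections, they form the complement of a subvariety of codimension at least two in a projective space, which is Oka \cite{Gromov89,Forstneric}. Only the branched covers, with $k=n$, remain.

\medskip
\textbf{Basic question:}
\textit{Is a space of branched covers $X\to\PP^n$ of large degree an Oka manifold when $n\geq2$?}
\medskip

We answer this for every $X$ with a nonzero holomorphic $n$-form. The failure of flexibility is as strong as the two-sided group action allows.

\begin{definition}
A complex manifold $M$ is \emph{dominable} if some holomorphic map $\C^k\to M$ has surjective differential at some point. A smooth quasi-projective variety $S$ is \emph{of log general type} if $K_Y+B$ is big, where $Y$ is a smooth projective compactification of $S$ whose boundary $B$ is a simple normal crossing divisor.
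\end{definition}

\begin{definition}
A connected component $P$ of $\Pic(X)$ is \emph{sufficiently positive} if every $L\in P$ is very ample, satisfies $H^1(X,L)=0$, and embeds $X$ as an intersection of quadrics. We write $M_P$ for the space of maps $f\colon X\to\PP^n$ with $f^*\cO(1)\in P$.
\end{definition}

If $H$ is very ample and $N$ is nef, the component of $K_X+(n+2)H+N$ is sufficiently positive, by \cite[Theorem~1]{EL} and Kodaira vanishing. So the condition holds for all large multiples of any ample class. On a K3 surface it holds for every very ample $L$ with $L^2\geq8$ for which there is no elliptic curve of degree three \cite{SD}.

Our main results are Theorems~\ref{thm:main}, \ref{thm:chow} and~\ref{thm:endo}.

\begin{theorem}\label{thm:main}
Let $X$ be a connected projective manifold of dimension $n\geq2$ with a nonzero holomorphic $n$-form, and let $P$ be sufficiently positive. Then $M_P$ is a smooth connected component of $\cO(X,\PP^n)$. There is a smooth quasi-projective variety $S$ of log general type and positive dimension, together with a finite unramified covering
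\[
\Aut^0(X)\times S\longrightarrow M_P/\PGL_{n+1}
\]
which is equivariant under $\Aut^0(X)$.
\end{theorem}

\begin{proof}[Overview of proof]
Section~\ref{subs:log} turns the $n$-form on $X$ into a logarithmic $(n+1)$-form $\eta$ on the space of maps. Theorem~\ref{thm:criterion} shows that if the logarithmic Kodaira dimension is neither $-\infty$ nor maximal, then every logarithmic form has a formal infinitesimal symmetry. Sections~\ref{subs:fermat} and~\ref{subs:sym} show that such symmetries of $\eta$ come from projective automorphisms of $X$. Section~\ref{subs:family} allows $f^*\cO(1)$ to vary in $P$.
\end{proof}

\begin{corollary}\label{cor:main}
The manifold $M_P$ is not dominable. In particular it is not Oka.
\end{corollary}

\begin{proof}
A dominating map $\C^k\to M_P$ would descend to $M_P/\PGL_{n+1}$, lift to the covering, and project to a dominating map $\C^k\to S$. This contradicts Theorem~\ref{thm:quoted}(a).
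\end{proof}

Thus Hanysz's question has a negative answer in arbitrarily large degree, even when source and target are both homogeneous. An example is an abelian surface mapping to $\PP^2$. The results of \cite{Ubiq} on elliptic curves show that the hypothesis $n\geq2$ is necessary.

When $f^*\cO(1)$ is fixed we can allow arbitrary singularities, incomplete linear systems and much less positivity. For a variety $X\subset\PP^{n+m}$ of dimension $n$, let $U_X$ be the set of $(m-1)$-planes disjoint from $X$. These are the centres of the finite linear projections $X\to\PP^n$. The complement of $U_X$ in the Grassmannian is the Chow hypersurface of $X$.

\begin{theorem}\label{thm:chow}
Let $X\subset\PP^{n+m}$ be an irreducible nondegenerate variety of dimension $n\geq2$ and codimension $m\geq2$. Assume the following.
\begin{enumerate}
\item The smooth locus of the normalisation of $X$ carries a nonzero logarithmic $n$-form, and only finitely many projective transformations preserve $X$.
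\item Either $X$ is an irreducible component of the intersection of the quadrics containing it, or $n\geq3$ and $X$ lies on no irreducible $(n+1)$-fold of the minimal degree~$m$.
\end{enumerate}
Then $U_X$ is of log general type.
\end{theorem}

Condition (1) holds whenever a resolution of $X$ has a nonzero holomorphic $n$-form, because $X$ is then not uniruled. Its greater generality lets us treat a rational source. Rational projective manifolds are themselves Oka \cite[Theorem~1.10]{Local}.

\begin{corollary}\label{cor:rational}
There is a smooth projective rational surface $\tilde X$ such that infinitely many components of $\cO(\tilde X,\PP^2)$ are principal $\PGL_3$-bundles over varieties of log general type.
\end{corollary}

The last result concerns the analogue of based rational maps. The maps $\PP^1\to\PP^1$ of a given degree with a prescribed value at one point form an Oka manifold \cite[Proposition~4.4]{Ubiq}.

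\begin{theorem}\label{thm:endo}
For each $n\geq2$ there is an integer $d_0$ with the following property. Let $\Delta\subset\PP^n$ be a smooth hypersurface of degree $n+1$. Let $f^\circ$ be an endomorphism of $\PP^n$ given by forms of degree $d\geq d_0$, such that $f^\circ(\Delta)$ lies in no hyperplane. Then the endomorphisms of $\PP^n$ that agree with $f^\circ$ on $\Delta$ form a variety of log general type.
\end{theorem}

\begin{proof}[Overview of proof]
An $n$-form with a simple pole along $\Delta$ takes the place of the holomorphic form. The one additional ingredient is Macaulay duality, which is used in Section~\ref{subs:endo}.
\end{proof}

\begin{remark}
A degree count does not suffice for these results. On the Grassmannian, the canonical divisor plus the Chow hypersurface is ample as soon as $\deg X>n+m+1$. However, the Chow hypersurface can be far from log canonical. For a Veronese variety of dimension at least two and large degree the inequality holds, and yet $U_X$ is covered by affine lines. Our method avoids studying these singularities.

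We do not decide whether the full space of endomorphisms of $\PP^n$ of large degree, without boundary conditions, is Oka when $n\geq2$.
\end{remark}

Several ideas used here have earlier sources. For $n=1$ the form $\eta$ is given by the formula for the Atiyah--Hitchin symplectic form on rational maps \cite{AH}. Its construction as a trace follows Mumford \cite{Mumford}. Theorem~\ref{thm:criterion} is modelled on the theory of geometric structures \cite{Gromov88}, where the Bochner principle forces local homogeneity on Calabi--Yau manifolds \cite{BDG,BCDG}. We replace that principle by a theorem of Campana and P\u aun \cite{CP}. For comparison, the components of the space of surjective maps onto a target that is not uniruled are abelian varieties \cite{HKP}.

\section{Context: mapping spaces and logarithmic forms}

All varieties are complex and, unless stated otherwise, irreducible. The space $\PP(E)$ parametrises lines in $E$.

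\subsection{The space of maps to projective space}\label{subs:maps}

A map $f\colon X\to\PP^n$ with $f^*\cO(1)\cong L$ is an $(n+1)$-tuple of sections of $L$ without common zeros, up to a scalar. If $L$ is ample and $\dim X=n$, the sections are linearly independent. They span a subspace $W$ of $V=H^0(X,L)$, which determines $f$ up to $\PGL_{n+1}$. We identify $W$ with the linear space $\Lambda\subset\PP(V^*)$ on which it vanishes. For very ample $L$, these maps therefore form a principal $\PGL_{n+1}$-bundle over $U_X\subset\Gr(n+1,V)$.

Let $P$ be sufficiently positive and choose a Poincar\'e bundle on $X\times P$. Since $H^1(X,L)=0$ for all $L\in P$, its direct image is a vector bundle $\mathcal V$ on $P$ with fibres $H^0(X,L)$. The space $M_P$ is open and closed in $\cO(X,\PP^n)$, and it is Zariski open in $\PP(\mathcal V^{\oplus(n+1)})$. Hence it is smooth and connected. The quotient $M_P/\PGL_{n+1}$ is Zariski open in the relative Grassmannian of $\mathcal V$.

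\subsection{A brief outline of logarithmic forms}

Let $S$ be smooth and quasi-projective, with compactification $(Y,B)$ as above. A form on $S$ is \emph{logarithmic} if it extends to a section of $\Omega^p_Y(\log B)$. The \emph{logarithmic Kodaira dimension} $\bar\kappa(S)$ is the Iitaka dimension of $K_Y+B$. Neither notion depends on $(Y,B)$. We use three standard facts.
\begin{enumerate}
\item[(L1)] Logarithmic forms are closed \cite[3.2.14]{Deligne}. They are stable under wedge products and pullbacks. If $h$ is an invertible regular function, then $d\log h$ is logarithmic.
\item[(L2)] A regular form is logarithmic if its pullback by some dominant morphism is logarithmic.
\item[(L3)] The trace of a logarithmic form under a finite surjective morphism of smooth varieties is logarithmic.
\end{enumerate}
For (L2), pass to a multisection. Over a general point of a boundary component the map has the local form $(z_1^e,z_2,\ldots)$, which identifies the logarithmic cotangent bundles. For (L3), the trace is regular, and its pullback to a Galois closure over the unramified locus is a sum of pullbacks of the given form. So (L2) applies.

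\begin{theorem}\label{thm:quoted}
Let $S$ and $(Y,B)$ be as above.
\begin{enumerate}
\item[(a)] \textup{(Sakai \cite{Sakai})} If $S$ is of log general type and $\dim S>0$, then $S$ is not dominable.
\item[(b)] \textup{(Campana--P\u aun \cite[Theorem~1.3]{CP})} Suppose that $K_Y+B$ is pseudoeffective. Let $\alpha\in N_1(Y)_{\mathbb R}$ be nonnegative on all effective divisors. Then $c_1(\mathcal Q)\cdot\alpha\geq0$ for every quotient $\mathcal Q$ of a tensor power of $\Omega^1_Y(\log B)$.
\item[(c)] \textup{(Kov\'acs--Patakfalvi \cite[Theorem~1.2]{KP})} If $S\to A$ is dominant and its generic fibre $F$ is of log general type, then $\bar\kappa(S)\geq\dim F+\bar\kappa(A)$.
\end{enumerate}
\end{theorem}

\section{Symmetries of logarithmic forms}

This section does not involve mapping spaces. We write $\cL_\xi$ for the Lie derivative along a vector field $\xi$.

\begin{theorem}\label{thm:criterion}
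Let $S$ be a smooth quasi-projective variety with $0\leq\bar\kappa(S)<\dim S$, and let $\theta=(\theta_1,\ldots,\theta_p)$ be a tuple of logarithmic forms on $S$. At a very general point $y\in S$ there is a formal vector field $\xi$ with $\xi(y)\neq0$ and $\cL_\xi\theta=0$.
\end{theorem}

\begin{proof}
Put $q=\dim S$. The divisor $K_Y+B$ lies on the boundary of the pseudoeffective cone. So there is a nonzero class $\alpha$ in the dual cone with $(K_Y+B)\cdot\alpha=0$. It is positive on every big divisor. All degrees below are taken with respect to $\alpha$.

\emph{Step 1: a fibration.} Let $\mathbb K$ be the set of rational functions on $Y$ whose polar divisor has degree zero. If $q$ elements of $\mathbb K$ were algebraically independent, the sum of their polar divisors would be big, which is impossible. So all elements of $\mathbb K$ are algebraic over some algebraically independent $h_1,\ldots,h_t\in\mathbb K$ with $t<q$.

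Choose $y$ at which the $h_i$ are regular with independent differentials. Their level set through $y$ is a smooth germ $F$ of positive dimension. Every element of $\mathbb K$ that is regular at $y$ is constant on $F$.

\emph{Step 2: logarithmic frames.} Let $G_k$ be the group of $k$-jets of automorphisms of the germ $(\C^q,0)$. It is an extension of $\GL_q$ by a unipotent group. The $k$-jets of centred local coordinate systems form a principal $G_k$-bundle $\mathcal F_k$ on $S$. We extend it to $Y$.

On a chart where $B=\{z_1\cdots z_b=0\}$, use the coordinates
\[
w=(\log z_1,\ldots,\log z_b,z_{b+1},\ldots,z_q).
\]
Centred at any point off $B$, they do not depend on the branch of the logarithm, so they trivialise $\mathcal F_k$. If $w'$ comes from a second chart, the matrix $\partial w'/\partial w$ is holomorphic and invertible across $B$. Indeed, $dw$ and $dw'$ are both frames of $\Omega^1_Y(\log B)$. The higher derivatives are holomorphic across $B$ too, because the vector fields $\partial/\partial w_i$ are. Thus the transition functions extend to $Y$.

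Let $\mathcal E$ be the vector bundle on $Y$ associated with a finite-dimensional algebraic representation of $G_k$. We claim that
\begin{equation}\label{eq:slope}
\text{every coherent subsheaf of $\mathcal E$ has degree at most zero.}
\end{equation}
Tensor powers of $\Omega^1_Y(\log B)$ have degree zero, so they have this property by Theorem~\ref{thm:quoted}(b). The property passes to direct summands, to extensions, and to twists by multiples of $K_Y+B$. The representation has a filtration whose quotients are irreducible representations of $\GL_q$. Each of these is a summand of a tensor power twisted by a power of the determinant. This proves \eqref{eq:slope}.

\emph{Step 3: the jets of $\theta$ are equivalent along $F$.} Fix $k$. Let $J$ be the representation of $G_{k+1}$ on $k$-jets at $0$ of tuples of forms of the same degrees as $\theta$. The jets of $\theta$ give an equivariant map $j\colon\mathcal F_{k+1}\to J$. It is holomorphic over all of $Y$, since $\theta$ has holomorphic coefficients in the frame $dw$. The fibre over $y$ maps onto an orbit $O_y\subset J$.

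Let $\Pi_l$ be the space of polynomials of degree at most $l$ on $J$. Its matrix coefficients span a finite-dimensional subrepresentation of $\C[G_{k+1}]$. Let $\mathcal E$ be the associated bundle; its fibre at $y$ is a space of functions on the fibre of $\mathcal F_{k+1}$. Composition with $j$ defines a morphism
\[
e\colon\Pi_l\otimes\cO_Y\to\mathcal E .
\]
The kernel of $e_y$ consists of the polynomials in $\Pi_l$ that vanish on $O_y$.

The Pl\"ucker coordinates of $\ker e_y$, for general $y$, are sections of the determinant of the image of $e$. By \eqref{eq:slope} their ratios belong to $\mathbb K$. Choose $y$ so that $e$ has maximal rank at $y$ for all $k$ and $l$. Then $\ker e$ is constant along $F$. Taking $l$ large enough to generate the ideal of $\overline{O_y}$, we get $O_{y'}\subset\overline{O_y}$ for $y'\in F$ near $y$.

\emph{Step 4: the vector field.} Fix local coordinates at $y$ and a nonzero $v\in T_yF$, regarded as a constant vector field. The orbit $O_y$ is smooth and open in its closure. By Step~3, the $k$-jet of $\cL_v\theta$ is tangent to it. It therefore equals the $k$-jet of $-\cL_\zeta\theta$ for some $\zeta$ with $\zeta(y)=0$.

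So, for each $k$, there are $(k+1)$-jets of vector fields $\xi$ with $\xi(y)=v$ such that $\cL_\xi\theta$ has zero $k$-jet. These form an inverse system of nonempty finite-dimensional affine spaces. Its limit is nonempty.
\end{proof}

The hypothesis $\bar\kappa\geq0$ can be checked at a single point.

\begin{lemma}\label{lemma:semistable}
Let $\theta$ be a logarithmic form of positive degree on $S$. If its value at some point $y$ is semistable for $\SL(T_yS)$, then $\bar\kappa(S)\geq0$.
\end{lemma}

\begin{proof}
Some homogeneous invariant polynomial of positive degree is nonzero at $\theta_y$. Applied to $\theta$, it gives a nonzero section of a positive multiple of $K_Y+B$.
\end{proof}

\section{The residue form}\label{sec:form}

\subsection{Coordinates and a formula}\label{subs:chart}

Throughout this section, $X$ is a normal projective variety of dimension $n\geq2$, $L$ is an ample line bundle, and $\omega$ is a nonzero rational $n$-form. We fix a linear system with a splitting
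\[
V=\C f_0^\circ\oplus\cdots\oplus\C f_n^\circ\oplus Q\subset H^0(X,L),
\qquad m=\dim Q\geq2,
\]
and make the following assumption.
\begin{enumerate}
\item[(A)] The system $V'=\langle f_1^\circ,\ldots,f_n^\circ\rangle\oplus Q$ has no base points and maps $X$ birationally onto its image.
\end{enumerate}
Then $V$ defines a finite birational map $\varphi\colon X\to X'\subset\PP(V^*)$. Let $D\subset\Gr(n+1,V)$ be the Chow hypersurface of $X'$, and $U$ its complement. The tuples
\[
f=(f_0,\ldots,f_n)=f^\circ+u,\qquad u\in T:=Q^{n+1}=\C^{n+1}\otimes Q,
\]
form an affine chart $\cA$ of the Grassmannian. We write $\Lambda_f\subset\PP(V^*)$ for the $(m-1)$-plane defined by $f$.

Take $f_1,\ldots,f_n$ general. They span a general $n$-dimensional subspace of $V'$. Their common zeros form a reduced finite set $Z$ of smooth points, at which $\omega$ is regular and nonzero. After trivialising $L$ near $Z$, we regard each $z\in Z$ as an element of $V^*$.

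By (A) and the uniform position theorem \cite[Chapter~III, \S1]{ACGH}, the monodromy group of $Z$ is the full symmetric group, and any $m$ points of $Z$ restrict to a basis of $Q^*$. So for each $m$-element subset $I\subset Z$ there is a unique $f_0^I\in f_0^\circ+Q$ vanishing on $I$.

\begin{lemma}\label{lemma:secant}
The section $f_0^I$ vanishes at no other point of $Z$.
\end{lemma}

\begin{proof}
Otherwise, by monodromy, it vanishes on all of $Z$. Put $X_j=\{f_j=\cdots=f_n=0\}$, with $X_{n+1}=X$. By Bertini's theorems $X_j$ is normal and irreducible for $j\geq2$. So a section of $L$ on $X_{j+1}$ that vanishes on the reduced divisor $X_j$ is a constant multiple of $f_j$. Applying this for $j=1,\ldots,n$ gives $f_0^I\in\langle f_1,\ldots,f_n\rangle$, a contradiction.
\end{proof}

\begin{definition}
For general $f$, in $\cA$ or in $V^{n+1}$, define a symmetric $(n+1)$-linear form on $V$ by
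\begin{equation}\label{eq:tau}
\tau_f(g_0,\ldots,g_n)=\sum_{z\in Z}
\frac{g_0\cdots g_n\,\omega}{f_0\,df_1\wedge\cdots\wedge df_n}(z).
\end{equation}
Let $\epsilon$ be the determinant on $\C^{n+1}$. The \emph{residue form} is the rational $(n+1)$-form $\eta=\epsilon\otimes\tau$, that is,
\[
\eta_f(e_0\otimes g_0,\ldots,e_n\otimes g_n)
=\det(e_0,\ldots,e_n)\,\tau_f(g_0,\ldots,g_n).
\]
On $\cA$ we use the restriction of $\tau_f$ to $Q$, denoted by the same letter.
\end{definition}

The terms of \eqref{eq:tau} do not depend on the trivialisation of $L$. As a function of $f_0$,
\begin{equation}\label{eq:poles}
\tau_f=\sum_{z\in Z}\frac{c_z}{z(f_0)}\,z^{n+1},
\end{equation}
where the constants $c_z\neq0$ depend only on $f_1,\ldots,f_n$. The hyperplanes $z(f_0)=0$ in $f_0^\circ+Q$ are distinct, so $\eta$ has a pole along $D$.

\subsection{The form is logarithmic}\label{subs:log}

We consider two situations.
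\begin{enumerate}
\item[(P)] The form $\omega$ is logarithmic on the smooth locus of $X$. We put $S=U$.
\item[(E)] We have $X=\PP^n$, the form $\omega$ has a simple pole along a smooth hypersurface $\Delta$ of degree $n+1$, and $Q=H^0(X,L(-\Delta))$. We put $S=\cA\setminus D$.
\end{enumerate}

\begin{proposition}\label{prop:log}
In both cases $\eta$ defines a logarithmic form on $S$. In case \textup{(P)}, the form $\tau_f$ vanishes when one argument lies in $\langle f_0,\ldots,f_n\rangle$.
\end{proposition}

\begin{proof}
In case (P), let $\tilde S\subset V^{n+1}$ be the set of tuples without common zeros. In case (E), let $\tilde S=S$. Put
\[
\mathcal I=\{(f,x)\in\tilde S\times X: f_1(x)=\cdots=f_n(x)=0\}.
\]
The projection $\mathcal I\to\tilde S$ is finite and surjective, since each $f$ is a finite map onto $\PP^n$.

In case (P), $\mathcal I$ is open in a vector bundle over $X$. Its part over the singular locus of $X$ has codimension at least two, and for the moment we delete the image of that part from $\tilde S$. In case (E), assumption (A) shows that $\mathcal I$ lies over $X\setminus\Delta$, and it is open in an affine bundle over that set. In both cases $\mathcal I$ is now smooth and $\omega$ pulls back to a logarithmic form on it.

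For nonzero $\sigma\in V$, consider
\begin{equation}\label{eq:theta}
\vartheta=\omega\wedge d\log\frac{f_0(x)}{\sigma(x)} .
\end{equation}
It does not depend on $\sigma$, because $\omega$ has top degree on $X$. Since $f_0(x)\neq0$ on $\mathcal I$, it is regular. It is logarithmic where $\sigma(x)\neq0$, hence on $\mathcal I$ by (L2). Its trace is logarithmic by (L3). The trace extends over the deleted set of codimension at least two, and remains logarithmic by (L2).

To compute the trace, trivialise $L$ near $x$. Write $d(f_j(x))=\delta f_j+d_xf_j$, where $\delta f_j$ is the differential in the variable $f$. On $\mathcal I$ we have $d_xf_j=-\delta f_j$ for $j\geq1$. Since $\omega\wedge d_xf_0=0$, this gives
\[
\vartheta=\frac{\omega}{f_0\,d_xf_1\wedge\cdots\wedge d_xf_n}\;
\delta f_0\wedge\cdots\wedge\delta f_n .
\]
So the trace of $\vartheta$ is $\eta$. This settles case (E).

In case (P) it remains to descend along the principal $\GL_{n+1}$-bundle $\tilde S\to U$. Clearly $\tau_f(f_j,\ldots)=0$ for $j\geq1$. For general $f$, the curve $\{f_2=\cdots=f_n=0\}$ is smooth and projective, and avoids the singular locus of $X$. The number $\tau_f(f_0,g_1,\ldots,g_n)$ is, up to sign, the sum of the residues on this curve of the $1$-form
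\[
\frac{g_1}{f_1}\cdot\frac{g_2\cdots g_n\,\omega}{df_2\wedge\cdots\wedge df_n}.
\]
Hence it is zero. So $\eta$ vanishes on vectors tangent to the fibres of $\tilde S\to U$. Being closed, it is the pullback of a form on $U$, which is logarithmic by (L2).
\end{proof}

\subsection{Degeneration to a Fermat form}\label{subs:fermat}

Fix general $f_1,\ldots,f_n$, a subset $I\subset Z$ as above, and a general $b\in Q$. Along the line $f_0=f_0^I+tb$, Lemma~\ref{lemma:secant} and \eqref{eq:poles} give
\begin{equation}\label{eq:limit}
\lim_{t\to0}t\,\tau_f=\tau_I:=\sum_{z\in I}\frac{c_z}{z(b)}\,z^{n+1}
\qquad\text{on }Q.
\end{equation}
This is a \emph{Fermat form}: a sum of $(n+1)$st powers of the elements of a basis of $Q^*$.

\begin{lemma}\label{lemma:kappa}
In cases \textup{(P)} and \textup{(E)}, we have $\bar\kappa(S)\geq0$.
\end{lemma}

\begin{proof}
In a suitable basis $(\theta_{ji})$ of $T^*$,
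\[
\eta_I:=\epsilon\otimes\tau_I=\sum_{i=1}^m\theta_{0i}\wedge\cdots\wedge\theta_{ni}.
\]
Declare this basis orthonormal. For $A\in\End T$, acting on forms as a derivation, we have $\langle A\cdot\eta_I,\eta_I\rangle=\operatorname{tr}A$. By the Kempf--Ness theorem \cite{KN}, $\eta_I$ is semistable for $\SL(T)$. Semistability is an open condition and is invariant under scaling, so $\eta_f$ is semistable for small $t\neq0$. Now apply Lemma~\ref{lemma:semistable}.
\end{proof}

Following Harrison \cite{Harrison}, define the \emph{centre} of a symmetric $(n+1)$-linear form $\tau$ on $Q$ by
\[
\cZ(\tau)=\{C\in\End Q:\ \tau(Cg_0,g_1,\ldots,g_n)=\tau(g_0,Cg_1,\ldots,g_n)\text{ for all }g_i\}.
\]
Since $\tau$ has at least three arguments, the centre is a unital algebra:
\[
\tau(CC'x,y,z,\ldots)=\tau(C'x,y,Cz,\ldots)=\tau(x,C'y,Cz,\ldots)=\tau(x,CC'y,z,\ldots).
\]
For the same reason, the centre of a Fermat form consists exactly of the diagonal matrices.

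\begin{proposition}\label{prop:dichotomy}
One of the following holds.
\begin{enumerate}
\item For general $f\in\cA$, the centre $\cZ(\tau_f)$ consists of scalars.
\item For general $f\in\cA$, we have $\tau_f=\ell_1^{n+1}+\cdots+\ell_m^{n+1}$ on $Q$ for a basis $(\ell_i)$ of $Q^*$. Extend $\ell_i$ to $\lambda_i\in V^*$ vanishing on $f_0,\ldots,f_n$. Then the points $[\lambda_i]\in\Lambda_f$ are determined by $f$ up to order. Along the line in \eqref{eq:limit} they converge to the points of $\varphi(I)$.
\end{enumerate}
\end{proposition}

We call (2) the \emph{split case}.

\begin{proof}
Let $k$ be the dimension of $\cZ(\tau_f)$ for general $f$. As $t\to0$, the centres converge to a $k$-dimensional unital subalgebra of $\cZ(\tau_I)\cong\C^I$. Such subalgebras correspond to partitions of $I$ into $k$ blocks.

The limit is a rational function of the data $(f_1,\ldots,f_n,I,b)$. If we also choose an ordering of $I$, these data form an irreducible variety, by monodromy. So the resulting partition of $\{1,\ldots,m\}$ is the same for all general data. Reordering $I$ shows that it is invariant under all permutations. Hence $k=1$ or $k=m$.

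Suppose $k=m$. For small $t\neq0$, and so for general $f$, the centre contains an operator with distinct eigenvalues. In a basis of its eigenvectors, the defining identity of the centre makes all mixed coefficients of $\tau_f$ vanish. The other coefficients are nonzero by \eqref{eq:limit}. So $\tau_f$ is a Fermat form.

The lines $[\ell_i]$ are the common eigenlines of the centre acting on $Q^*$. They therefore converge to the lines $[z|_Q]$ with $z\in I$. These $z$ vanish on $f_0^I,f_1,\ldots,f_n$, which gives the last assertion.
\end{proof}

\subsection{Infinitesimal symmetries}\label{subs:sym}

Write points of $T$ as $(n+1)\times m$ matrices $u=(u_{ia})$. The vector fields on $\cA$ induced by $\End V$ are exactly those of the form
\begin{equation}\label{eq:riccati}
u\mapsto u_0+\beta u+u\gamma+ueu,
\end{equation}
where $u_0,\beta,\gamma,e$ are constant matrices of the appropriate sizes. Let $\mathfrak h\subset\End T$ be the space of maps $u\mapsto\beta u+u\gamma$. The next lemma is the classical rigidity of Grassmannian structures; see \cite{KoNa}. We include a short proof.

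\begin{lemma}\label{lemma:liouville}
A formal vector field $\xi$ on $T$ whose derivative $D\xi$ takes values in $\mathfrak h$ has the form \eqref{eq:riccati}.
\end{lemma}

\begin{proof}
Write $\partial_{jb}\xi_{ia}=\beta_{ij}\delta_{ab}+\delta_{ij}\gamma_{ba}$, where $\beta$ and $\gamma$ are formal series. Then $\xi_{ia}$ depends only on row $i$ and column $a$ of $u$. For $i\neq j$ we have $\beta_{ij}=\partial_{ja}\xi_{ia}$ for every $a$. Since $m\geq2$, it follows that $\beta_{ij}$ depends only on row $i$. In the same way, $\gamma_{ba}$ depends only on column $a$ when $b\neq a$.

For $i\neq j$ and $a\neq b$, equality of mixed derivatives of $\xi_{ia}$ gives
\[
\partial_{ib}\beta_{ij}=\partial_{ja}\gamma_{ba}=:e_{bj}.
\]
This is independent of $i$ and $a$. It depends only on row $i$, for each of the $n\geq2$ choices of $i\neq j$, so it is constant. After subtracting $ueu$ and a linear field, we may assume that $\beta$ and $\gamma$ are diagonal.

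Now $\xi_{ia}$ depends only on $u_{ia}$, with derivative $\xi_{ia}'=\beta_{ii}+\gamma_{aa}$. The identity $\xi'_{ia}+\xi'_{jb}=\xi'_{ib}+\xi'_{ja}$ involves four different variables, so each term is constant. Thus $D\xi$ is a constant element of $\mathfrak h$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $\tau$ is regular at $f\in\cA$ and that $\cZ(\tau_f)$ consists of scalars. Let $\xi$ be a formal vector field at $f$ such that $\cL_\xi\eta=\epsilon\otimes\tau'$ for some formal family $\tau'$ of symmetric forms. Then $\xi$ is induced by some $\Xi\in\End V$. If $\cL_\xi\eta=0$, then the group $\exp(t\Xi)$ preserves $X'$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the space of forms $\epsilon\otimes\tau'$ with $\tau'$ symmetric. We first show that
\begin{equation}\label{eq:stab}
\{A\in\End T: A\cdot\eta_f\in\Sigma\}=\mathfrak h .
\end{equation}
The group $\SL_{n+1}$ fixes every element of $\Sigma$, so the map $A\mapsto A\cdot\eta_f$ is equivariant. Decompose
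\[
\End T=(1\otimes\End Q)\oplus(\mathfrak{sl}_{n+1}\otimes\End Q).
\]
The first summand maps into $\Sigma$. The image of the second is a sum of adjoint representations, so it meets $\Sigma$ only in zero. The kernel on the second summand is a subrepresentation, hence equals $\mathfrak{sl}_{n+1}\otimes\cZ'$ for some $\cZ'\subset\End Q$.

Let $C\in\cZ'$, put $h=\operatorname{diag}(1,-1,0,\ldots,0)$, and let $(e_i)$ be the standard basis of $\C^{n+1}$. Evaluating $(h\otimes C)\cdot\eta_f=0$ on the vectors $e_i\otimes g_i$ gives
\[
\tau_f(Cg_0,g_1,\ldots)-\tau_f(g_0,Cg_1,\ldots)=0.
\]
So $C$ is a scalar, and \eqref{eq:stab} follows.

Thus $A\mapsto A\cdot\eta$ defines a map from $\End T/\mathfrak h$ to $\bigwedge^{n+1}T^*/\Sigma$ which is injective at $f$. It is then injective over the ring of formal series at $f$. Since
\[
\cL_\xi\eta=\epsilon\otimes\xi(\tau)+D\xi\cdot\eta,
\]
the derivative $D\xi$ takes values in $\mathfrak h$. Lemma~\ref{lemma:liouville} gives $\Xi$.

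If $\cL_\xi\eta=0$, then $\exp(t\Xi)$ preserves the rational form $\eta$ on the Grassmannian. It therefore preserves each component of its polar divisor, including $D$. Finally, $D$ determines $X'$: a point lies on $X'$ exactly when every $(m-1)$-plane through it belongs to $D$.
\end{proof}

\begin{corollary}\label{cor:engine}
In case \textup{(P)} or \textup{(E)}, suppose that the split case does not occur and that $X'$ has finite stabiliser in $\PGL(V)$. Then $S$ is of log general type.
\end{corollary}

\begin{proof}
Suppose not. By Lemma~\ref{lemma:kappa} and Theorem~\ref{thm:criterion}, at a very general point there is a nonzero formal vector field $\xi$ with $\cL_\xi\eta=0$. By Propositions~\ref{prop:dichotomy} and~\ref{prop:rigid}, it is induced by a one-parameter group preserving $X'$. Hence $\xi=0$, a contradiction.
\end{proof}

\section{Logarithmic general type}

\subsection{Spaces of linear projections}\label{subs:chow}

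\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Apply Section~\ref{sec:form} to the normalisation, with $V$ the space of linear forms on $\PP^{n+m}$. As there, write $X'$ for the given subvariety. A general splitting of $V$ satisfies (A), because projection from a general point is birational on a variety of codimension at least two. We are in case (P). By Corollary~\ref{cor:engine} it suffices to exclude the split case, so assume that it occurs. By Proposition~\ref{prop:log}, we then have $\tau_f=\sum\lambda_i^{n+1}$ on all of $V$.

\emph{First hypothesis in (2).} Let $F=\sum g_kg_k'$ be a quadric containing $X'$. Formula \eqref{eq:tau} gives $\sum\tau_f(g_k,g_k',\ldots)=0$, that is,
\[
\sum_iF(\lambda_i)\,\lambda_i^{n-1}=0.
\]
The $\lambda_i$ are independent and $n\geq2$, so $F(\lambda_i)=0$ for all $i$. Thus the points $[\lambda_i]$ lie on every quadric containing $X'$. They do not lie on $X'$, since $\Lambda_f\cap X'=\emptyset$. But they converge to general points of $X'$, by Proposition~\ref{prop:dichotomy}. So $X'$ is not a component of the intersection of these quadrics, a contradiction.

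\emph{Second hypothesis in (2).} Now $n\geq3$. On a small open subset of $\cA$, choose the $\ell_i$ holomorphic in $f$. The forms $\theta_{ji}=\ell_i(du_j)$ give a coframe, and
\[
\eta=\sum_i\eta_i,\qquad \eta_i=\theta_{0i}\wedge\cdots\wedge\theta_{ni}.
\]
Each monomial of $d\eta_i$ in this coframe has at least $n$ factors with second index $i$. Its degree is $n+2<2n$, so it cannot occur in $d\eta_{i'}$ for $i'\neq i$. Since $\eta$ is closed, each $\eta_i$ is closed. Therefore its kernel $(\ker\ell_i)^{n+1}$ is integrable, and $d\theta_{ji}$ vanishes on this kernel.

Evaluate $d\theta_{ji}$ on $v=e_k\otimes g$ and $e_j\otimes g'$, where $j\neq k$ and $g,g'\in\ker\ell_i$. The result is $(\partial_v\ell_i)(g')=0$. Hence $[\ell_i]$ is constant on each leaf. Rescale $\ell_i$ to be constant on a given leaf. Then $\lambda_i(f_j^\circ)=-\ell_i(u_j)$ is constant there too, and so is the point $[\lambda_i]$.

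The leaves have codimension $n+1$, as does the Schubert variety of planes through a point. So the map $f\mapsto[\lambda_i]$ has rank exactly $n+1$.

Let $\mathcal Y\subset\Gr(n+1,V)\times\PP(V^*)$ be the closure of the set of pairs $(\Lambda_f,[\lambda_i])$, for general $f$ and all $i$. It has degree $m$ over the Grassmannian. Its image $Y'\subset\PP(V^*)$, possibly reducible, has pure dimension $n+1$. The set
\[
\{(\Lambda,p):p\in\Lambda\cap Y'\}
\]
is a Grassmann bundle over $Y'$ which contains $\mathcal Y$ and has the same dimension, so it equals $\mathcal Y$. A general $(m-1)$-plane therefore meets $Y'$ in $m$ points, and $\deg Y'=m$.

By Proposition~\ref{prop:dichotomy}, $Y'$ contains $X'$. A component containing $X'$ is nondegenerate, of dimension $n+1$ and degree at most $m$. It thus has minimal degree, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
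Let $\tilde X$ be the blow-up of $\PP^2$ at the twelve points where a smooth cubic meets a quartic transversally. Let $E$ be the strict transform of the cubic and $H$ the pullback of a line. The system $|H+E|$ of quartics through the twelve points has no base points on $\tilde X$, and $E$ is the only curve that it contracts. Let $X$ be the normal surface obtained by contracting $E$. For large $k$, the system $|k(H+E)|$ embeds $X$ as an intersection of quadrics, with codimension at least two.

Since $K_{\tilde X}+E\sim0$, the smooth locus $\tilde X\setminus E$ of $X$ carries a nonzero logarithmic $2$-form. A connected group of projective automorphisms of $X$ lifts to the minimal resolution $\tilde X$. It then descends to a subgroup of $\PGL_3$ preserving a smooth cubic, so it is trivial. Hence Theorem~\ref{thm:chow} applies.

Because $\Pic(\tilde X)$ is discrete, the maps with $f^*\cO(1)\cong\cO(k(H+E))$ form a component of $\cO(\tilde X,\PP^2)$. It is a principal $\PGL_3$-bundle over $U_X$.
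\end{proof}

\subsection{The two-sided quotient}\label{subs:family}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $M_P$ itself were proved in Section~\ref{subs:maps}. Fix a nonzero holomorphic $n$-form $\omega$ on $X$. Since $X$ is not uniruled, it is neither a projective space nor a quadric. So each $L\in P$ embeds it with codimension at least two, and Theorem~\ref{thm:chow} applies to every fibre of $M_P/\PGL_{n+1}\to P$.

\emph{Step 1: the covering.} The group $G=\Aut^0(X)$ has no linear subgroup of positive dimension, so it is an abelian variety. It acts on $P$ by translations through the homomorphism
\[
\chi\colon G\to\Pic^0(X),\qquad g\mapsto g^*L\otimes L^{-1}.
\]
The kernel of $\chi$ preserves a very ample bundle, so it is linear and therefore finite. Let $A\subset P$ be a translate of an abelian subvariety complementary to $\chi(G)$. Let $S$ be the part of $M_P/\PGL_{n+1}$ over $A$. The map $G\times A\to P$ is a finite unramified covering, and $G\times S\to M_P/\PGL_{n+1}$ is its base change. It remains to show that $S$ is of log general type. By Theorem~\ref{thm:quoted}(c), we already know that $\bar\kappa(S)\geq0$.

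\emph{Step 2: logarithmic forms on $S$.} Let $s_1,\ldots,s_a$ be local flat coordinates on $A$, and put $ds=ds_1\wedge\cdots\wedge ds_a$. The forms $ds_j$ pull back to logarithmic forms on $S$.

Repeat the proof of Proposition~\ref{prop:log} with $\tilde S$ the set of tuples without common zeros in $\mathcal V^{\oplus(n+1)}|_A$. Replace \eqref{eq:theta} by
\[
\omega\wedge d\log(f_0/\sigma)\wedge ds,
\]
where $\sigma$ is a rational section of the Poincar\'e bundle. This is independent of $\sigma$, because $\omega\wedge ds$ has top degree on $X\times A$. We obtain a logarithmic form $\Theta$ on $S$. After trivialising $\mathcal V$ locally, it is $\eta_s\wedge ds$, where $\eta_s$ is the residue form on the fibre over $s$.

\emph{Step 3: symmetries are projective on a fibre.} Suppose that $S$ is not of log general type. Theorem~\ref{thm:criterion} gives a very general point $y$, say over $s=0$, and a formal vector field $\xi$ with $\xi(y)\neq0$ that preserves $\Theta$ and all the $ds_j$. The latter condition means that $\xi=\partial_c+\xi'$, where $c$ is a constant vector on $A$ and $\xi'$ is tangent to the fibres.

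Let $\xi'_0$ be the restriction of $\xi'$ to the fibre $s=0$. In a chart $\cA$ containing $y$, the equation $\cL_\xi\Theta=0$ gives
\begin{equation}\label{eq:family}
\cL_{\xi'_0}\eta_0=-\partial_c\eta_s|_{s=0}=-\epsilon\otimes\partial_c\tau|_{s=0}.
\end{equation}
We showed in Section~\ref{subs:chow} that no fibre is in the split case. So the centre of $\tau$ at the very general point $y$ consists of scalars. By Proposition~\ref{prop:rigid}, $\xi'_0$ is induced by some $\Xi\in\End V$, where $V$ is the fibre of $\mathcal V$ at $0$.

\emph{Step 4: the vector $c$ vanishes.} Restrict to the line $s=tc$. The trivialisation of $\mathcal V$ gives a family of embeddings $\varphi_t\colon X\to\PP(V^*)$. Modify the trivialisation by the flow of $\Xi$. Then \eqref{eq:family} says that the derivative of the residue form in $t$ vanishes at $t=0$. This holds formally at $y$, hence on the whole fibre.

Fix general $f_1,\ldots,f_n$. The functionals $z\in V^*$ in \eqref{eq:poles} now depend on $t$; write $\dot z$ for the derivative at $t=0$. The derivative of \eqref{eq:poles} contains the term
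\[
-\frac{c_z\,\dot z(f_0)}{z(f_0)^2}\,z^{n+1},
\]
and no other term has a double pole along $z(f_0)=0$. So $\dot z(f_0)=0$ for all $f_0\in f_0^\circ+Q$ with $z(f_0)=0$. Both $z$ and $\dot z$ vanish on $f_1,\ldots,f_n$. It follows that $\dot z$ is a multiple of $z$.

Thus the points of a general linear section of $\varphi_t(X)$ are stationary to first order. Hence $\partial_t\varphi_t|_{t=0}$ is tangent to $\varphi_0(X)$ at general points, and therefore everywhere. It equals $d\varphi_0(\zeta)$ for a holomorphic vector field $\zeta$ on $X$. The first-order deformation of $\varphi_t^*\cO(1)$ is then induced by $\zeta$, so $c=d\chi(\zeta)$. But $A$ is complementary to $\chi(G)$, and therefore $c=0$.

Now \eqref{eq:family} reads $\cL_{\xi'_0}\eta_0=0$. By Proposition~\ref{prop:rigid}, $\xi'_0$ comes from a group of projective transformations preserving $\varphi_0(X)$, so it is zero. Hence $\xi(y)=0$, a contradiction.
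\end{proof}

\subsection{Endomorphisms with prescribed boundary values}\label{subs:endo}

\begin{proof}[Proof of Theorem~\ref{thm:endo}]
Let $R=\C[x_0,\ldots,x_n]$, with graded pieces $R_a$, and write $\Delta$ also for an equation of the hypersurface. Put $k=d-n-1$ and assume $k\geq2$. Let $\Omega$ be the standard generator of $K_{\PP^n}(n+1)$. Set
\[
L=\cO(d),\qquad Q=\Delta R_k,\qquad \omega=\Omega/\Delta .
\]
The components of $f^\circ$ are independent modulo $Q$, because $f^\circ(\Delta)$ lies in no hyperplane. Choose coordinates on the target so that $[1:0:\cdots:0]\notin f^\circ(\Delta)$. Then (A) holds and we are in case (E). Since $\Delta$ is connected, the space in the theorem is exactly $S=\cA\setminus D$. We verify the two hypotheses of Corollary~\ref{cor:engine}.

\emph{The stabiliser is finite.} A one-parameter group of projective transformations preserving $X'$ lifts to its normalisation $\PP^n$. It is generated by a linear vector field $\zeta$ with $\zeta V\subset V$. Modulo $\Delta$, the space $\zeta(\Delta)R_k$ then lies in $V/Q$, which has dimension $n+1$. The ring $R/(\Delta)$ is a domain, and its part of degree $k$ has dimension greater than $n+1$. Hence $\zeta(\Delta)\in\C\Delta$. A smooth hypersurface of degree at least three has a finite projective automorphism group, so the one-parameter group is trivial.

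\emph{The split case does not occur.} For general $f\in\cA$, define a linear form on $R_{(n+1)(d-1)}$ by
\[
\rho(h)=\sum_{z\in Z}\frac{h\,\Omega}{f_0\,df_1\wedge\cdots\wedge df_n}(z).
\]
Then
\[
\tau_f(\Delta h_0,\ldots,\Delta h_n)=\psi(h_0\cdots h_n),
\qquad\text{where }\psi(h)=\rho(\Delta^nh).
\]
The form $\rho$ is nonzero, by \eqref{eq:limit}. It vanishes on the ideal $(f_0,\ldots,f_n)$, by the residue theorem as in Proposition~\ref{prop:log}. By Macaulay's theorem, the algebra $\bar R=R/(f_0,\ldots,f_n)$ is Gorenstein with socle in degree $(n+1)(d-1)$. So $\rho$ pairs its complementary graded pieces perfectly.

Put $a=\lfloor3k/2\rfloor$ and $a'=a+n(n+1)$. The bilinear form $\psi(hh')$ on $R_a\times R_{(n+1)k-a}$ has the same rank as multiplication by $\Delta^n$ from $R_a$ to $\bar R_{a'}$. This rank is at least
\[
\dim R_a-(n+1)\dim R_{a'-d}
=\Bigl(\frac{3^n-n-1}{2^n}+o(1)\Bigr)\dim R_k
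\qquad(d\to\infty).
\]
For $n\geq2$ we have $3^n-n-1>2^n$. So the rank exceeds $m=\dim R_k$ once $d$ is at least some $d_0$ depending only on $n$.

Suppose now that the split case occurs. Identifying $Q$ with $R_k$, we have
\[
\psi(h_0\cdots h_n)=\sum_{i=1}^m\ell_i(h_0)\cdots\ell_i(h_n).
\]
As in Section~\ref{subs:chow}, each $\ell_i\in R_k^*$ lies on every quadric containing the Veronese variety. These quadrics cut out that variety, so $\ell_i$ is evaluation at a point of $\C^{n+1}$. Hence $\psi$ is a sum of $m$ evaluations, and the bilinear form above has rank at most $m$. This is a contradiction.
\end{proof}

\appendix
\section{Index of notation}

\begin{tabular}{rl}
$M_P$ & maps $X\to\PP^n$ with $f^*\cO(1)\in P$\\
$X'$, $m$ & the image of $X$ in $\PP(V^*)$ and its codimension\\
$D$, $U$ & the Chow hypersurface and its complement\\
$\cA$, $T$ & a chart of the Grassmannian and its tangent space\\
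$\Lambda_f$ & the centre of the projection $f$\\
$Z$ & the common zeros of $f_1,\ldots,f_n$\\
$\tau_f$, $\eta$ & the symmetric form \eqref{eq:tau} and the residue form $\epsilon\otimes\tau$\\
$\cZ(\tau)$ & the centre of $\tau$\\
$\ell_i$, $\lambda_i$ & the linear forms arising in the split case\\
$\bar\kappa$ & logarithmic Kodaira dimension
\end{tabular}

\end{document}
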